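\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\heis}{\mathbb{H}^3}
\newcommand{\lc}{\mathcal{X}}
\newcommand{\Lb}{\bar{L}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\title[CR maps into the tube over the future light cone]
{A short proof of the classification of CR maps from the sphere into the
tube over the future light cone}
\author{Claude}
\date{Autonomous unpublished manuscript}

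\begin{abstract}
Reiter and Son showed that every smooth CR transversal map from a piece of the
sphere in $\CC^2$ into the tube over the future light cone in $\CC^3$ is
equivalent to one of four algebraic maps. Their proof analyzes the mapping
equation up to weight $16$, with the help of computer algebra. We give a short
proof of their full theorem that needs no normal form and no determination of
jets. We view the tube inside a quadric in $\mathbb{P}^4$ and show that the
image of a transversal map lies in a hyperplane whose pole is null for one of
the two forms defining the tube. By Witt's theorem only four hyperplanes
remain, one for each map.
\end{abstract}
\maketitle

\section{Introduction}

By theorems of Poincar\'e \cite{Po} and Alexander \cite{Al}, the local CR
diffeomorphisms of the sphere $\mathbb{S}^3\subset\CC^2$ are linear fractional.
This rigidity is lost when the target has one more complex dimension: Faran
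\cite{Fa} found four classes of maps from $\mathbb{S}^3$ into $\mathbb{S}^5$.
Another natural target in $\CC^3$ is the tube over the future light cone. It is
homogeneous, Levi-degenerate, and locally equivalent to the smooth part of the
boundary of the classical domain of type~IV \cite{KZ,FK}.

Holomorphic isometries from balls into domains of type~IV were studied by
Chan--Mok \cite{CM}, Upmeier--Wang--Zhang \cite{UWZ} and Xiao--Yuan \cite{XY}.
The last paper also treats proper maps in low codimension from balls of
dimension at least four. Reiter and Son \cite{RS} classified the CR maps from
$\mathbb{S}^3$ into the tube in $\CC^3$, and discovered two classes that do not
come from isometries. Their method was later carried over to higher dimensions
and other signatures \cite{RS2,NRS}. As far as we know, the proof in \cite{RS}
has remained the only one for $\mathbb{S}^3$. The purpose of this paper is to
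give a simpler one.

As local models of the sphere and the tube (see \cite[Section 4]{FK}) we use
\begin{align*}
\heis&=\{(z,w)\in\CC^2\colon \Im w=|z|^2\},\\
\lc&=\{(z,\zeta,w)\in\CC^3\colon
(1-|\zeta|^2)\Im w=|z|^2+\Re(z^2\bar\zeta),\ |\zeta|<1\}.
\end{align*}

\begin{defn}
Two germs $(H,p)$ and $(\tilde H,\tilde p)$ of smooth CR maps from $\heis$ into
$\lc$ are \emph{equivalent} if $\psi\circ H=\tilde H\circ\gamma$ for some germs
of smooth CR diffeomorphisms $\gamma\colon(\heis,p)\to(\heis,\tilde p)$ and
$\psi\colon(\lc,H(p))\to(\lc,\tilde H(\tilde p))$. The map $H$ is \emph{CR
transversal} at $p$ if $dH(T_p\heis)$ is not contained in the complex tangent
space of $\lc$.
\end{defn}

\begin{thm}[Reiter--Son \cite{RS}]\label{thm:main}
Let $H\colon U\to\lc$ be a smooth CR map on a connected open set
$U\subset\heis$.
\begin{enumerate}[(a)]
\item Suppose that $H$ is CR transversal at one point. Then it is CR
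transversal everywhere, and all its germs belong to a single equivalence class.
This class contains the germ at $0$ of one of the maps
\begin{align*}
\ell(z,w)&=(z,0,w),\\
r_{\pm1}(z,w)&=\frac{\bigl(z(1\pm iw),\ \pm2z^2,\ w\bigr)}{1-w^2},\\
\iota(z,w)&=\frac{(2z,\ 2w,\ 2w)}{1+\sqrt{1-4w^2-4iz^2}},
\end{align*}
and no two of these four germs are equivalent. Moreover, $H$ is the restriction
of a holomorphic algebraic map from $\CC^2$ to $\CC^3$ that sends $\heis$
into~$\lc$.
\item Suppose that $H$ is CR transversal at no point. Then each germ of $H$ is
equivalent to the germ at $0$ of a map $(0,\phi,0)$, where $\phi$ is a smooth
CR function.
\end{enumerate}
\end{thm}

\begin{rem}
The connectedness of $U$ is tacit in \cite[Theorem 1.2]{RS}. The last assertion
in (a) refers to the branch of the algebraic map near $U$. Its continuation
along $\heis$ still satisfies the equation of $\lc$ but may have
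singularities, as $r_1$ does at $(0,\pm1)$.
\end{rem}

In \cite{RS} the map is put into a partial normal form, and its $4$-jet is
determined from overdetermined systems along a Segre variety and from the terms
of weight up to $16$ in the mapping equation. The map is then recovered from
this jet. We determine the image of the map instead. We lift $H$ to a map $F$
with values in $\CC^5$ and consider the hyperplane spanned by $F$ and three of
its derivatives. The main point, Proposition~\ref{prop:main}, is that this
hyperplane is constant and that its pole is null for a bilinear or for a
Hermitian form. The list of maps then follows by linear algebra.

Several ingredients come from earlier work. The projective model of the tube is
classical, and lifts to an indefinite hyperquadric are used in \cite{XY,RS2}.
Chan and Mok \cite{CM} describe the images of isometries as linear sections; we
show that this description holds for every transversal map in the present
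dimensions. The use of the projective geometry of the images of Segre varieties
goes back to Faran \cite{Fa}. Our two cases correspond to the two cases in
\cite{RS}, and the idea of exploiting an irrational square root in the first
one is taken from there. The third-order operator in the second case is the one
that characterizes CR pluriharmonic functions \cite{Lee}. The use of the Hopf
lemma for transversality is standard. No result of \cite{RS} is used.

Section~\ref{sec:prelim} contains the projective model and the facts about
automorphisms that we quote. Section~\ref{sec:osc} introduces the hyperplane
and computes its derivatives. Theorem~\ref{thm:main} is proved in
Section~\ref{sec:proof}, and Section~\ref{sec:ex} gives two examples.

\section{Preliminaries}\label{sec:prelim}

\subsection{A projective model for the tube}
For $Z=(Z_0,\dots,Z_4)\in\CC^5$, define a nondegenerate symmetric
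\emph{bilinear} form and an antilinear involution by
\[
\ip{Z}{Z}=Z_2^2+Z_0Z_3+Z_1Z_4,\qquad
Z^*=(\bar Z_1,\bar Z_0,\bar Z_2,\bar Z_4,\bar Z_3).
\]
Orthogonality and Gram matrices always refer to this bilinear form. We have
\[
\ip{Z^*}{W^*}=\overline{\ip{Z}{W}},\qquad
\ip{Z}{Z^*}=|Z_2|^2+\Re(Z_0\bar Z_4+Z_1\bar Z_3).
\]
The map
\[
\Phi(z,\zeta,w)=(1,\,-\zeta,\,z,\,iw\zeta-z^2,\,iw)
\]
identifies $\CC^3$ with the part $Z_0\neq0$ of the quadric $\ip{Z}{Z}=0$ in
$\mathbb{P}^4$, and
\[
\varrho:=\ip{\Phi}{\Phi^*}=|z|^2+\Re(z^2\bar\zeta)-(1-|\zeta|^2)\Im w
\]
is a defining function of $\lc$. The first two coordinates show that $\Phi$ and
$\Phi^*$ are linearly independent when $|\zeta|<1$. So at each point of $\lc$
they span a totally isotropic plane.

\subsection{Automorphisms}
Let $G$ be the group of complex linear isometries of $\CC^5$ that commute
with~$*$. It is the orthogonal group of the real space $\{Z=Z^*\}$, which has
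signature $(3,2)$. Witt's theorem says that an isometry between two subspaces
of a nondegenerate quadratic space extends to the whole space. Applied to the
vectors $x_j+x_j^*$ and $i(x_j-x_j^*)$ of this real space, it gives the
following.

\begin{lem}\label{lem:witt}
If the families $(x_1,x_1^*,\dots,x_k,x_k^*)$ and $(y_1,y_1^*,\dots,y_k,y_k^*)$
in $\CC^5$ are both linearly independent and have the same Gram matrix, then
some $A\in G$ satisfies $Ax_j=y_j$ for all $j$.
\end{lem}

Through $\Phi$, each $A\in G$ induces a birational map of $\CC^3$. If
$m,m'\in\lc$ and $A\Phi(m)$ is proportional to $\Phi(m')$, this map is
biholomorphic near $m$ and sends $(\lc,m)$ onto $(\lc,m')$. By
Lemma~\ref{lem:witt} with $k=1$, any point of $\lc$ can be moved to $0$ in this
way. Heisenberg translations do the same for $\heis$.

We quote two known results. Part (i) is needed only for the inequivalence of
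the four germs, and part (ii) only for algebraicity.

\begin{thm}\label{thm:aut}
\leavevmode
\begin{enumerate}[(i)]
\item Every germ of a smooth CR diffeomorphism of $\lc$ is induced by an
element of $G$.
\item Every germ of a smooth CR diffeomorphism of $\heis$ is linear fractional.
\end{enumerate}
\end{thm}

Both hypersurfaces are finitely nondegenerate, so such germs are real-analytic
by \cite{BJT}. For real-analytic germs, (i) is due to Kaup and Zaitsev
\cite[Section 1 and Theorem 4.5]{KZ}, and (ii) is the Poincar\'e--Alexander
theorem \cite{Po,Al}.

\subsection{The four maps as hyperplane sections}\label{sec:models}
For $\alpha,\lambda\in\RR$ put $v_{\alpha,\lambda}=(\alpha,i\lambda,0,0,-1)$.
The vector $v=v_{\alpha,\lambda}$ satisfies
\begin{equation}\label{eq:v}
\ip{v}{v}=-i\lambda,\qquad \ip{v}{v^*}=-\alpha,\qquad
\ip{v}{\Phi(0)}=0,\qquad \ip{v}{\Phi(0)^*}=-\tfrac12 .
\end{equation}
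The hyperplane section $\ip{v}{\Phi}=0$ is the surface
\[
S_{\alpha,\lambda}=\{\zeta=\lambda w+\alpha(z^2-iw\zeta)\},
\]
which is a graph over the $(z,w)$-plane near $0$.

Write $r_0=\ell$ and $\varepsilon=\sqrt{1-4w^2-4iz^2}$, with
$\varepsilon(0)=1$. Up to nonvanishing factors, $\Phi\circ r_\beta$ for
$\beta\in\{0,\pm1\}$ and $\Phi\circ\iota$ are, respectively,
\[
\bigl(1-\beta^2w^2,\,-2\beta z^2,\,z(1+i\beta w),\,-z^2,\,iw\bigr)
\quad\text{and}\quad
\Bigl(\frac{1+\varepsilon}{2},\,-w,\,z,\,i\,\frac{1-\varepsilon}{2},\,iw\Bigr).
\]
On these two vectors $\ip{Z}{Z^*}$ takes the values
\[
(|z|^2-\Im w)(1+2\beta|z|^2+\beta^2|w|^2)\quad\text{and}\quad |z|^2-\Im w .
\]
Hence, near $0$, each of the four maps $H_0$ satisfies $H_0^{-1}(\lc)=\heis$
and is CR transversal. The two vectors are orthogonal to $v_{2\beta,0}$ and
$v_{0,1}$, respectively. Since $H_0$ is an immersion at $0$, it is a
biholomorphism from $(\CC^2,0)$ onto $(S_{\alpha,\lambda},0)$, where
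\begin{equation}\label{eq:table}
\begin{array}{c|cccc}
H_0&\ell&r_1&r_{-1}&\iota\\ \hline
(\alpha,\lambda)&(0,0)&(2,0)&(-2,0)&(0,1)
\end{array}
\end{equation}

\subsection{The mapping equation}
In the coordinates $z$ and $u=\Re w$ on $\heis$, let
\[
L=\partial_z+i\bar z\,\partial_u,\qquad
\Lb=\partial_{\bar z}-iz\,\partial_u,\qquad T=[\Lb,L]=2i\,\partial_u .
\]
The CR functions are those annihilated by $\Lb$. The field $T$ commutes with
$L$ and $\Lb$, so
\begin{equation}\label{eq:comm}
\Lb L^k=L^k\Lb+kL^{k-1}T,\qquad \Lb^kL=L\Lb^k+kT\Lb^{k-1}\qquad(k\geq1).
\end{equation}

Let $H=(f,\phi,g)\colon U\to\lc$ be a smooth CR map and put $F=\Phi\circ H$.
Then
\begin{equation}\label{eq:map}
\Lb F=0,\qquad LF^*=0,\qquad \ip{F}{F}=\ip{F}{F^*}=\ip{F^*}{F^*}=0 .
\end{equation}
Applying powers of $L$ to $\ip{F}{F^*}=0$ gives
\begin{equation}\label{eq:segre}
\ip{L^kF}{F^*}=0\qquad(k\geq0).
\end{equation}
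We set
\[
q=\ip{LF}{LF},\qquad Q=\ip{LF}{\Lb F^*}=-\ip{TF}{F^*},
\]
where the last equality is $\Lb\ip{LF}{F^*}=0$. Since $\Lb F^*=(LF)^*$, the
function $Q$ is real. The pullback of $\partial\varrho$ by $H$ is
$\ip{dF}{F^*}$, which vanishes on $L$ and $\Lb$ and equals $-Q$ on $T$.
Therefore \emph{$H$ is CR transversal exactly where $Q\neq0$}. If $H(p)=0$,
then $Q(p)=g_u(p)$.

\section{An osculating hyperplane}\label{sec:osc}

From here until Section~\ref{sec:nontrans}, we assume that $H$ is CR
transversal at every point of $U$.

\begin{lem}\label{lem:gram}
We have $|q|^2=Q^2\neq0$ and $\Lb^3q=0$. The vectors $F^*,F,LF,L^2F,TF$ form a
basis of $\CC^5$ at every point, and their Gram matrix has the form
\begin{equation}\label{eq:gram}
\begin{pmatrix}
0&0&0&0&-Q\\
0&0&0&-q&0\\
0&0&q&\bullet&\frac12\Lb q\\
0&-q&\bullet&\bullet&\bullet\\
-Q&0&\frac12\Lb q&\bullet&\frac12\Lb^2q
\end{pmatrix}.
\end{equation}
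\end{lem}

\begin{proof}
The vectors $LF$ and $(LF)^*$ are orthogonal to the totally isotropic plane $E$
spanned by $F$ and $F^*$. As $E^\perp/E$ has dimension one, their Gram
determinant $q\bar q-Q^2$ is zero. From $\Lb LF=TF$ and $\Lb TF=0$ we get
\[
\Lb q=2\ip{LF}{TF},\qquad \Lb^2q=2\ip{TF}{TF},\qquad \Lb^3q=0 .
\]
The first row of \eqref{eq:gram} follows from \eqref{eq:map} and
\eqref{eq:segre}, and the second from differentiating $\ip{F}{F}=0$. The
determinant of \eqref{eq:gram} is $q^3Q^2\neq0$.
\end{proof}

Normalize the alternating form $\det$ on $\CC^5$ so that
$\det(x_1,\dots,x_5)^2$ is the Gram determinant of $x_1,\dots,x_5$. Define a
smooth map $V\colon U\to\CC^5$ as the cross product
\begin{equation}\label{eq:V}
\ip{V}{Z}=\det(F,\,LF,\,q^{-1}L^2F,\,TF,\,Z)\qquad\text{for all }Z\in\CC^5 .
\end{equation}
Thus $V^\perp$ is the hyperplane spanned by $F,LF,L^2F,TF$. Taking $Z=F^*$
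gives $\ip{V}{F^*}^2=qQ^2$. Hence there is a smooth function $n$ with
\begin{equation}\label{eq:n}
\ip{V}{F^*}=Qn,\qquad n^2=q,\qquad Q=\pm n\bar n .
\end{equation}
By Lagrange's identity, $\ip{V}{V}$ is the Gram determinant of the first four
vectors in \eqref{eq:V}. Reading it off from \eqref{eq:gram}, and then
substituting $q=n^2$, we obtain
\begin{equation}\label{eq:delta}
\delta:=\ip{V}{V}=\tfrac14(\Lb q)^2-\tfrac12\,q\,\Lb^2q=-n^3\,\Lb^2n .
\end{equation}

\begin{lem}\label{lem:dV}
There are smooth functions $a,b,c,e$ on $U$ such that
\begin{equation}\label{eq:dV}
LV=aV+bF^*+cF,\qquad \Lb V=eF .
\end{equation}
They satisfy
\begin{equation}\label{eq:abc}
a=L\log(Qn),\qquad 2Qb=qe,\qquad qc=\ip{V}{L^3F}.
\end{equation}
\end{lem}

Here and below, $\log$ denotes any local branch.

\begin{proof}
Apply $\Lb$ to \eqref{eq:V}. Since $\Lb F=\Lb TF=0$ and $\Lb LF=TF$, only one
term survives:
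\[
\ip{\Lb V}{Z}=\det\bigl(F,\,LF,\,\Lb(q^{-1}L^2F),\,TF,\,Z\bigr).
\]
The third vector is orthogonal to $F$, because $\ip{q^{-1}L^2F}{F}=-1$. So for
$Z\in F^\perp$ all five vectors lie in the hyperplane $F^\perp$, and the
determinant vanishes. Hence $\Lb V$ is a multiple $eF$ of $F$.

As $V$ is orthogonal to $F,LF,L^2F$, the vector $LV$ is orthogonal to $F$ and
$LF$. The space $\{F,LF\}^\perp$ has dimension three and contains $V,F^*,F$,
which are independent because $\ip{V}{F^*}\neq0$. This proves \eqref{eq:dV}.

Pairing $LV$ with $F^*$ gives $aQn=L(Qn)$. Pairing it with $L^2F$ gives
$-qc=-\ip{V}{L^3F}$. Finally, we pair it with $TF$ and use $\Lb L^2F=2LTF$:
\[
-Qb=-\ip{V}{LTF}=-\tfrac12\ip{V}{\Lb L^2F}
=\tfrac12\ip{\Lb V}{L^2F}=-\tfrac12\,qe .\qedhere
\]
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

The classification rests on the following statement.

\begin{prop}\label{prop:main}
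Let $H$ be CR transversal at every point of the connected open set $U$. Then
there is a nonzero vector $v\in\CC^5$, unique up to a factor, such that
$\ip{v}{F}=0$ on $U$. The function $\ip{v}{F^*}$ has no zeros, and
\[
\ip{v}{v}=0\qquad\text{or}\qquad\ip{v}{v^*}=0 .
\]
\end{prop}

To prove it we show that $b=c=e=0$ in \eqref{eq:dV}, distinguishing two cases.

\subsection{Case 1: \texorpdfstring{$\delta\neq0$}{delta is nonzero}}
We work on an open set where $\delta$ has no zeros. Let $\mathcal N$ be the
ring of smooth functions on this set that are annihilated by some power of
$\Lb$. It contains the coordinates of $F$, and by \eqref{eq:comm} it is stable
under $L$, $\Lb$ and $T$. The next lemma comes from the fact that $n$ is
irrational over $\mathcal N$.

\begin{lem}\label{lem:irr}
If $Z\in\mathcal N^5$ and $\ip{Z}{F^*}=0$, then $\ip{Z}{V}=0$.
\end{lem}

\begin{proof}
Put
\[
R_0=TF-\frac{\Lb q}{2q}\,LF,\qquad R=R_0+\frac{\ip{R_0}{L^2F}}{q}\,F .
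\]
By \eqref{eq:gram}, $R$ is orthogonal to $F,LF,L^2F$, and $\ip{R}{F^*}=-Q$.
Hence $V+nR$ is orthogonal to $F^*,F,LF,L^2F$. These four vectors span
$(F^*)^\perp$, so $\ip{Z}{V+nR}=0$. The functions $x=q^2\ip{Z}{V}$ and
$y=q^2\ip{Z}{R}$ therefore satisfy
\[
x^2=qy^2 .
\]
Here $q$, $x$ and $y$ belong to $\mathcal N$, since $qV$ and $q^2R$ belong to
$\mathcal N^5$.

Fix a point $p$. By the Leibniz rule,
\[
h\longmapsto h_p(t)=\sum_{k\geq0}(\Lb^kh)(p)\,\frac{t^k}{k!}
\]
is a ring homomorphism from $\mathcal N$ to $\CC[t]$. So $x_p^2=q_p\,y_p^2$. By
Lemma~\ref{lem:gram} and \eqref{eq:delta}, $q_p=q_0+q_1t+q_2t^2$ with
$q_1^2-4q_0q_2=4\delta(p)\neq0$. Thus $q_p$ has a simple root. If $x_p$ were
nonzero, then $x_p^2=q_p\,y_p^2$ would vanish at this root to an order that is
both even and odd. Hence $x_p=0$, and in particular $x(p)=0$.
\end{proof}

\begin{lem}\label{lem:case1}
Where $\delta\neq0$, we have $b=c=e=0$ and $\ip{V}{V^*}=0$.
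\end{lem}

\begin{proof}
By \eqref{eq:segre}, Lemma~\ref{lem:irr} applies to $Z=L^3F$. So $c=0$ by
\eqref{eq:abc}. Applying $*$ to the first equation in \eqref{eq:dV} now gives
\begin{equation}\label{eq:Vstar}
\Lb V^*=\bar aV^*+\bar bF .
\end{equation}
Recall that the coordinate $F_0$ equals $1$, and put $W=V^*-(V^*)_0F$. This
vector is nowhere zero, as $\ip{W}{F}=Q\bar n$. By \eqref{eq:Vstar},
$\Lb W-\bar aW$ is a multiple of $F$. Its zeroth coordinate vanishes, so
$\Lb W=\bar aW$. Dividing $W$ locally by one of its nonvanishing coordinates,
we obtain a vector $Z$ with $\Lb Z=0$.

Since $V^*$ and $F$ are orthogonal to $F^*$, so is $Z$. Lemma~\ref{lem:irr}
gives $\ip{Z}{V}=0$, that is, $\ip{V}{V^*}=0$. We apply $\Lb$ to this identity
and use \eqref{eq:dV} and \eqref{eq:Vstar} to get
\[
0=e\ip{F}{V^*}=eQ\bar n .
\]
Hence $e=0$, and $b=0$ by \eqref{eq:abc}.
\end{proof}

\subsection{Case 2: \texorpdfstring{$\delta=0$}{delta is zero}}
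Here we use the operator $P=\Lb^2L$. It annihilates the conjugates of CR
functions, and by \eqref{eq:comm} it annihilates CR functions as well.

\begin{lem}\label{lem:case2}
On an open set where $\delta$ vanishes identically, we have $b=c=e=0$.
\end{lem}

\begin{proof}
From $0=\frac12L\delta=\ip{LV}{V}=bQn$ we get $b=0$, and then $e=0$ by
\eqref{eq:abc}. Thus $V$ is CR, and
\begin{equation}\label{eq:LT}
LV=aV+cF,\qquad TV=(\Lb a)V+(\Lb c)F,
\end{equation}
where the second equation is $\Lb$ applied to the first. Applying $\Lb$ once
more gives $0=(\Lb^2a)V+(\Lb^2c)F$. So $\Lb^2a=0$, which by \eqref{eq:abc}
means
\begin{equation}\label{eq:P}
P\log(Qn)=0 .
\end{equation}

It remains to show that $\kappa:=c/n$ vanishes. Substituting \eqref{eq:LT} into
$LTV=TLV$ gives
\[
(L\Lb a-Ta)\,V+(\Lb c)\,LF-c\,TF\equiv0\pmod F .
\]
Pairing this with $LF$ gives $q\,\Lb c=\frac12c\,\Lb q$. Since $q=n^2$, this
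says that \emph{$\kappa$ is CR}. Pairing it with $F^*$ gives
\[
\kappa=Ta-L\Lb a=L(T-\Lb L)\log(Qn)=-L^2\Lb\log(Qn).
\]
We conjugate this identity. As $Q\bar n=\pm(Qn)^2/n^3$ by \eqref{eq:n}, it
follows from \eqref{eq:P} that
\begin{equation}\label{eq:kappa}
\bar\kappa=-P\log(Q\bar n)=3P\log n .
\end{equation}

Now $\Lb^2n=0$ by \eqref{eq:delta}, so $s:=Ln$ satisfies $\Lb^3s=0$ by
\eqref{eq:comm}. Therefore
\[
\tfrac13\,n^3\bar\kappa=n^3\,\Lb^2(s/n)
=n^2\,\Lb^2s-2n\,(\Lb n)(\Lb s)+2(\Lb n)^2s,
\]
and when $\Lb$ is applied to the right-hand side the terms cancel in pairs. So
\emph{$n^3\bar\kappa$ is CR}.

Suppose that $\kappa\neq0$ at some point. Near this point,
\[
3\log n=\log(n^3\bar\kappa)-\log\bar\kappa
\]
is the sum of a CR function and the conjugate of a CR function. Then
$P\log n=0$, and \eqref{eq:kappa} gives $\kappa=0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:main}]
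The union of $\{\delta\neq0\}$ and the interior of $\{\delta=0\}$ is dense in
$U$. By Lemmas~\ref{lem:case1} and~\ref{lem:case2} and continuity, on all of
$U$ we have
\[
\Lb V=0,\qquad LV=aV,\qquad \ip{V}{V}\ip{V}{V^*}=0 .
\]
Then also $TV=(\Lb a)V$. Since $L,\Lb,T$ span the complexified tangent space
and $U$ is connected, the line $\CC V$ is constant. A vector $v$ spanning it
has the stated properties, by \eqref{eq:n}. Conversely, a constant vector
orthogonal to $F$ on an open set is also orthogonal to $LF$, $L^2F$ and $TF$
there, so it lies on this line.
\end{proof}

\subsection{Classification of the CR transversal maps}\label{sec:class}
Let $v$ be as in Proposition~\ref{prop:main}. Multiplying $v$ by $\tau\neq0$
multiplies $\ip{v}{v}$ by $\tau^2$ and the real number $\ip{v}{v^*}$ by
$|\tau|^2$. At least one of these two numbers is zero. Hence there is exactly
one pair $(\alpha,\lambda)$ in \eqref{eq:table} for which $v$ can be scaled so
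that
\[
\ip{v}{v}=-i\lambda,\qquad\ip{v}{v^*}=-\alpha .
\]
We scale $v$ in this way, call $(\alpha,\lambda)$ the \emph{type} of $H$, and
let $H_0$ be the corresponding map in \eqref{eq:table}.

\medskip\noindent\emph{Every germ of $H$ is equivalent to $(H_0,0)$.}
Let $p\in U$. Since $\ip{v}{F(p)^*}\neq0$, some multiple $Z$ of $F(p)$
satisfies $\ip{v}{Z^*}=-\frac12$. By \eqref{eq:v} and \eqref{eq:map}, the
families
\[
(Z,\,Z^*,\,v,\,v^*)\qquad\text{and}\qquad
(\Phi(0),\,\Phi(0)^*,\,v_{\alpha,\lambda},\,v_{\alpha,\lambda}^*)
\]
have the same Gram matrix. Its determinant is $1/16$, so both families are
linearly independent. Lemma~\ref{lem:witt} provides $A\in G$ with $AZ=\Phi(0)$
and $Av=v_{\alpha,\lambda}$. Let $\psi\colon(\lc,H(p))\to(\lc,0)$ be the
induced germ. Then $\psi\circ H$ takes its values in
$S_{\alpha,\lambda}\cap\lc$. By Section~\ref{sec:models},
\[
\gamma:=H_0^{-1}\circ\psi\circ H
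\]
is a smooth CR map from $(\heis,p)$ to $(\heis,0)$. The map $H$ is an
immersion, because $\Lb F=0$ while $LF$ and $TF$ are linearly independent. So
$\gamma$ is a germ of a CR diffeomorphism, and $\psi\circ H=H_0\circ\gamma$.

\medskip\noindent\emph{Algebraicity.}
Near each $p\in U$ we have $H=\psi^{-1}\circ H_0\circ\gamma$. Here $\psi$ is
birational, $H_0$ is algebraic, and $\gamma$ is linear fractional by
Theorem~\ref{thm:aut}(ii). Thus $H$ extends to a holomorphic algebraic map on a
neighbourhood of $U$.

\medskip\noindent\emph{Inequivalence.}
Suppose that two transversal germs satisfy $\psi\circ H=\tilde H\circ\gamma$.
By Theorem~\ref{thm:aut}(i), $\psi$ is induced by some $A\in G$. If $v$ is
orthogonal to $\Phi\circ H$, then $Av$ is orthogonal to $\Phi\circ\tilde H$. By
the uniqueness in Proposition~\ref{prop:main}, the two germs have the same
type. The maps $\ell,r_1,r_{-1},\iota$ have the four different types listed in
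\eqref{eq:table}, so their germs are pairwise inequivalent.

\subsection{Maps that are not CR transversal}\label{sec:nontrans}
We now drop the assumption of transversality.

\begin{lem}\label{lem:hopf}
If $H$ is not CR transversal at $p$, then $(H,p)$ is equivalent to the germ at
$0$ of a map $(0,\phi,0)$. In particular, $H$ is not CR transversal at any
point near $p$.
\end{lem}

\begin{proof}
We may assume that $p=0$ and $H(0)=0$. Then $g_u(0)=Q(0)=0$. The equation of
$\lc$ gives
\begin{equation}\label{eq:pos}
\Im g=\frac{|f|^2+\Re(f^2\bar\phi)}{1-|\phi|^2}\geq\frac{|f|^2}{1+|\phi|}\geq0
\qquad\text{on }U .
\end{equation}
By Lewy's extension theorem \cite{Lewy}, for small $\eta>0$ the CR function $g$
extends holomorphically to the convex domain
\[
\Omega=\{|z|^2<\Im w<\eta,\ |\Re w|<\eta\},
\]
smoothly up to the boundary. The slices of $\Omega$ with $w$ constant are discs
with boundary in $U$, so $\Im g\geq0$ on $\Omega$ by the minimum principle. The
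harmonic function $\Im g$ vanishes at the boundary point $0$. By the
Cauchy--Riemann equations, its normal derivative there is $\Re g_u(0)=0$. The
Hopf lemma now forces $\Im g=0$ on $\Omega$. Hence $g=0$ near $0$, and then
$f=0$ near $0$ by \eqref{eq:pos}. Finally, a map $(0,\phi,0)$ has
$F=(1,-\phi,0,0,0)$, so its function $Q$ vanishes identically.
\end{proof}

By Lemma~\ref{lem:hopf}, the closed set $\{Q=0\}$ is also open in $U$. So it is
either empty or all of $U$. In the first case Section~\ref{sec:class} gives
part (a) of Theorem~\ref{thm:main}, and in the second case
Lemma~\ref{lem:hopf} gives part (b). This proves the theorem.\qed

\section{Examples}\label{sec:ex}

The class of a transversal map can be read off from the linear relation among
the coordinates of $F$, without normalizing the map.

\begin{example}
The map $H(z,w)=(z,-iz^2/w,w)$, taken from \cite[Section 5]{RS}, sends
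$\heis\cap\{\Re w>0\}$ transversally into $\lc$. Its lift satisfies $F_3=0$, so
$v=(1,0,0,0,0)$. Since $\ip{v}{v}=\ip{v}{v^*}=0$, every germ of $H$ is
equivalent to $(\ell,0)$.
\end{example}

\begin{example}
For all real $\alpha$ and $\lambda$, the set $S_{\alpha,\lambda}\cap\lc$ is,
near $0$, a strictly pseudoconvex hypersurface in $S_{\alpha,\lambda}$. Suppose
that its germ at $0$ is spherical. A CR parametrization by $\heis$ is then a
transversal map into $\lc$ with $v=v_{\alpha,\lambda}$, and
Proposition~\ref{prop:main} gives $\alpha\lambda=0$. So the sections with
$\alpha\lambda\neq0$ are not spherical at~$0$.
\end{example}

\end{document}
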